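\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Def}[Pro]{Definition}
\newtheorem{MThm}{Theorem}
\newtheorem{Qu}{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[The Plateau problem in the Heisenberg group]{A direct proof of
Pauls' theorem on the Plateau problem in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal surfaces, Heisenberg group, bounded slope condition,
calibration}

\begin{abstract}
A theorem of Pauls states that a curve in the Heisenberg group with
the bounded slope condition spans an area minimizing graph, which
solves the minimal surface equation weakly and is a $W^{1,p}$ limit of
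Riemannian minimal graphs. By passing to the limit in the normals, we
obtain minimality and the equation together from one chain of
inequalities. The original argument gives only weak convergence in
$W^{1,p}$. We prove convergence in norm by a comparison with
helicoids.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest ways to solve the Plateau problem in $\R^3$ is to
trap the boundary curve between planes of bounded slope. Pauls
\cite{Pauls} carried this method over to the Heisenberg group $H$,
which we view as $\R^3$ with the orthonormal horizontal frame
$X=\partial_x+y\partial_z$, $Y=\partial_y-x\partial_z$. The graph of a
function $w$ over $\Omega\subset\R^2$ has horizontal normal and area
\[ G(w)=(w_x-y,\;w_y+x),\qquad E(w)=\int_\Omega|G(w)|\,dx\,dy. \]

\medskip
\noindent{\bf Plateau Problem for graphs: }{\em Does $E$ attain its
minimum among the functions with given values on $\partial\Omega$?}
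\medskip

The Euler--Lagrange equation,
\begin{equation}\label{MSE}
\dv\frac{G(u)}{|G(u)|}=0, \tag{MSE}
\end{equation}
is degenerate everywhere and undefined at the {\em characteristic
points}, where $G(u)=0$. It is the formal limit, as
$\lambda\ra\infty$, of the minimal surface equations of a family of
Riemannian metrics on $H$:
\[ H_\lambda(w):=\dv\nu_\lambda(w)=0,\qquad
\nu_\lambda(w)=\frac{G(w)}{\sqrt{\lambda^{-2}+|G(w)|^2}}. \]
We prove the main theorem of \cite{Pauls} (theorems 1 and 3.5 there)
in the following form. The definitions are in section \ref{back}.

\begin{MThm}\label{main}
Let $\Omega\subset\R^2$ be a bounded $C^{2,\alpha}$ domain,
$0<\alpha<1$, and let $\phi\in C^{2,\alpha}(\partial\Omega)$ satisfy
the bounded slope condition with constant $K$. There are a Lipschitz
function $u$ with $|\nabla u|\le K$, numbers $\lambda_n\ra\infty$ and
solutions $u_n\in C^{2,\alpha}(\overline\Omega)$ of
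$H_{\lambda_n}(u_n)=0$, with $u_n=u=\phi$ on $\partial\Omega$, such
that
\begin{enumerate}
\item $u$ is a weak solution of \eqref{MSE} and minimizes $E$ in
$u+W^{1,1}_0(\Omega)$;
\item $u_n\ra u$ uniformly and weakly in $W^{1,p}(\Omega)$ for
$1\le p<\infty$, and $E(u_n)\ra E(u)$;
\item $u_n\ra u$ in the norm of $W^{1,p}(\Omega)$ for $1\le p<\infty$.
\end{enumerate}
\end{MThm}

Several routes to (i) are known. Pauls shows that the Riemannian
minima tend to the infimum of $E$. He then infers the equation from
minimality, without discussing the characteristic set. Cheng, Hwang
and Yang \cite{CHY} use the same approximation on p-convex domains,
for all $C^{2,\alpha}$ data. They relate minimizers to weak solutions
by studying the one-sided first variations of $E$. Their scheme is
extended in \cite{GPPV}. Pinamonti, Serra Cassano, Treu and Vittone
\cite{PSTV} treat the bounded slope condition in all dimensions,
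through relaxation in $BV$ and comparison principles for extremal
minimizers. Moradifam and Rowell \cite{MR} use convex duality to find
a vector field that calibrates every minimizer. These last two methods
do not involve the $u_n$.

Our proof of (i) and (ii) consists of the maximum principle and the
chain of inequalities \eqref{chain}, which shows that a weak limit of
the normals $\nu_{\lambda_n}(u_n)$ is already a calibration. It needs
no first variation, relaxation or duality theorem, and it does not use
the minimizing property of the $u_n$. Taking the weak limit of the
fluxes is a familiar device for the Euclidean $1$-Laplacian; see
\cite{MRS}.

The statement in \cite{Pauls} asserts convergence in $W^{1,p}$, while
its proof extracts a weakly convergent subsequence. If weak
convergence is all that is meant, our proof ends with section
\ref{limit}. The longer section \ref{strong} proves (iii), for which
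we know of no earlier proof. (The $W^{1,1}$ stability estimates of
\cite{MO} concern a different perturbation and exclude characteristic
points.) Part (iii) is not a formal consequence of (ii). For example,
on a disc in $\{x>1\}$ the minimizers $xy+n^{-1}\sin ny$ converge
weakly, and their areas converge to the area of the limit, but their
gradients keep oscillating. We rule this out by touching $u_n$ with a
helicoid and counting the zeros of the difference around a thin strip.

Section \ref{back} contains the definitions and the three classical
theorems that we quote. No result of \cite{Pauls} is assumed. Sections
\ref{limit} and \ref{strong} contain the proof, and section \ref{cons}
gives two consequences and a question.

\section{Definitions and classical results}\label{back}

We use the following notation.
\begin{itemize}
\item Points of the plane are written $\xi=(x,y)$, and $J\xi=(-y,x)$.
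Thus $G(w)=\nabla w+J\xi$. The Lebesgue measure of $A$ is $|A|$.
\item $\phi$ satisfies the {\em bounded slope condition} with constant
$K$ if for each $\xi\in\partial\Omega$ there are affine functions
$\ell_\xi^\pm$ with $|\nabla\ell^\pm_\xi|\le K$ such that
$\ell^-_\xi\le\phi\le\ell^+_\xi$ on $\partial\Omega$, with equalities
at $\xi$.
\item With $G(w)=(G_1,G_2)$, the equation $H_\lambda(w)=0$ expands to
\begin{equation}\label{nondiv}
(\lambda^{-2}+G_2^2)\,w_{xx}-2G_1G_2\,w_{xy}
+(\lambda^{-2}+G_1^2)\,w_{yy}=0 .
\end{equation}
\item The {\em symmetries} are the rotations about the origin and the
substitutions $w(\xi)\mapsto w(\xi+\xi_0)+J\xi_0\cdot\xi+c$. They
rotate or translate the field $G(w)$, so they preserve $E$ and the
equations.
\end{itemize}

\begin{Def}\label{weak}
A Lipschitz function $u$ is a {\bf weak solution} of \eqref{MSE} if
there is a measurable vector field $\nu$ with $|\nu|\le1$ and
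$G(u)=|G(u)|\,\nu$ a.e., and with $\dv\nu=0$ in the sense of
distributions.
\end{Def}

We will see in section \ref{cons} that $G(u)\neq0$ a.e.\ for our
solution, so that \eqref{MSE} also holds literally in the sense of
distributions.

\begin{Thm}[Leray--Schauder; {\cite[theorem 13.8]{GT}}]\label{LS}
Let $\Omega$ be a bounded $C^{2,\alpha}$ domain, let
$\phi\in C^{2,\alpha}(\partial\Omega)$, and let $(a^{ij})$ be smooth
and positive definite on $\overline\Omega\times\R^2$. Suppose that the
$C^{2,\alpha}(\overline\Omega)$ solutions of
\[ a^{ij}(\xi,\nabla w)\,w_{ij}=0,\qquad
w|_{\partial\Omega}=\sigma\phi,\qquad 0\le\sigma\le1, \]
form a bounded set in $C^1(\overline\Omega)$. Then there is such a
solution for $\sigma=1$.
\end{Thm}

\begin{Thm}[Bernstein, Hopf; \cite{Hopf}]\label{analytic}
A $C^{2,\alpha}$ solution of a second order quasilinear elliptic
equation with real analytic coefficients is real analytic in the
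interior.
\end{Thm}

A function $\psi$ is {\em locally semiconvex} if near each point
$\psi+C|\xi|^2$ is convex for some $C$. A {\em subgradient} at $\xi$
is a vector $e$ with $\psi(\xi+\eta)\ge\psi(\xi)+e\cdot\eta+o(|\eta|)$.

\begin{Thm}[Alexandrov; {\cite[theorem 14.25]{Villani}}]\label{Alex}
A locally semiconvex function $\psi$ is twice differentiable at a.e.\
$\xi_0$, in the following sense. There is a matrix $\nabla^2\psi(\xi_0)$
such that, as $\eta\ra0$, all subgradients at $\xi_0+\eta$ are of the
form $\nabla\psi(\xi_0)+\nabla^2\psi(\xi_0)\eta+o(|\eta|)$.
\end{Thm}

\section{Construction of the minimal surface}\label{limit}

\subsection{The Riemannian graphs}
Since \eqref{nondiv} has no lower order terms, the classical gradient
bound in two variables applies (compare \cite[chapter 12]{GT}). We
include its proof.

\begin{Lem}\label{riem}
For each $\lambda>0$ there is $u_\lambda\in
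C^{2,\alpha}(\overline\Omega)$ with $H_\lambda(u_\lambda)=0$,
$u_\lambda|_{\partial\Omega}=\phi$ and $|\nabla u_\lambda|\le K$.
\end{Lem}

\begin{proof}
By theorem \ref{LS}, it suffices to show that $|\nabla w|\le K$
whenever $w$ solves \eqref{nondiv} with boundary values $\sigma\phi$.
For $\xi\in\partial\Omega$, the maximum principle gives
$\sigma\ell_\xi^-\le w\le\sigma\ell_\xi^+$ in $\overline\Omega$, with
equalities at $\xi$. Hence $\nabla w(\xi)$ lies on the segment between
the vectors $\sigma\nabla\ell^\pm_\xi$, and $|\nabla w(\xi)|\le K$.

In $\Omega$, where $w$ is smooth, write \eqref{nondiv} as
$Aw_{xx}+Bw_{xy}+w_{yy}=0$ and differentiate in $x$. Then $f=w_x$
solves
\[ Af_{xx}+Bf_{xy}+f_{yy}+A_xf_x+B_xf_y=0, \]
so $|w_x|\le K$ by the maximum principle. After a rotation, the same
holds for every directional derivative.
\end{proof}

\subsection{The limit of the normals}
\begin{proof}[Proof of theorem \ref{main}, (i) and (ii)]
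Write $u_n=u_{\lambda_n}$ and $\nu_n=\nu_{\lambda_n}(u_n)$. Since
$|\nabla u_n|\le K$ and $|\nu_n|\le1$, we can choose
$\lambda_n\ra\infty$ so that $u_n\ra u$ uniformly, while
$\nabla u_n\ra\nabla u$ and $\nu_n\ra\nu$ weak-$*$ in $L^\infty$. Then
$u|_{\partial\Omega}=\phi$, $|\nabla u|\le K$, $|\nu|\le1$ and
$\dv\nu=0$.

Pointwise, $|G(u_n)|\le\nu_n\cdot G(u_n)+\lambda_n^{-1}$. Also
$\int\nu_n\cdot G(u_n)=\int\nu_n\cdot G(u)$, because $\dv\nu_n=0$ and
$u_n-u$ vanishes on $\partial\Omega$. As the $L^1$ norm is weakly lower
semicontinuous,
\begin{equation}\label{chain}
E(u)\le\liminf E(u_n)\le\limsup E(u_n)\le\int_\Omega\nu\cdot G(u)\le E(u).
\end{equation}
So equality holds throughout. Thus $E(u_n)\ra E(u)$ and
$G(u)=|G(u)|\,\nu$ a.e., and $u$ is a weak solution. Finally, for
$w\in u+W^{1,1}_0(\Omega)$,
\[ E(w)\ge\int_\Omega\nu\cdot G(w)=\int_\Omega\nu\cdot G(u)=E(u).\qedhere \]
\end{proof}

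\section{Convergence of the gradients}\label{strong}

On $\{G(u)\ne0\}$ we have $|\nu|=1$, so
$|\nu_n-\nu|^2\le2-2\nu_n\cdot\nu$, and the integral of the right side
over this set tends to zero. Passing to a subsequence, we may assume
\begin{equation}\label{dir}
\nu_n\ra\nu\quad\text{a.e.\ on }\{G(u)\ne0\}.
\end{equation}
Thus the direction of $G(u_n)$ converges. For its length a lower bound
will be enough, since $E(u_n)\ra E(u)$.

If $\phi$ is the restriction of an affine function, then every $u_n$
equals that function and there is nothing to prove. Otherwise
$\{\ell^+_\xi=\ell^-_\xi\}$ is a supporting line of $\Omega$ at each
$\xi\in\partial\Omega$. So we assume from now on that $\Omega$ is convex.

\subsection{Rays}
Since $\dv\nu=0$, there is a $1$-Lipschitz function $\psi$ on
$\overline\Omega$ with $\nabla\psi=-J\nu$. Write
\[ \xi\preceq\eta\quad\text{if}\quad\psi(\eta)-\psi(\xi)=|\eta-\xi|. \]
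This relation is closed. If $\xi\preceq\eta\preceq\eta'$, the triangle
inequality gives $\xi\preceq\eta'$ and $\eta\in[\xi,\eta']$. A
{\em ray} is a segment $[\xi,\eta]$ which meets $\Omega$ and has
$\xi\preceq\eta$ and $\eta\in\partial\Omega$. It is directed from
$\xi$ to $\eta$, and $\psi$ increases along it with slope one. For a
compact set $I\subset\overline\Omega$, put
\[ U(I)=\{\xi\in\overline\Omega:\ \xi\preceq\eta\text{ for some }\eta\in I\}. \]
Finally, let $\omega=du+x\,dy-y\,dx$. On a curve, $du$ means the
differential of the restriction of $u$.

These are the transport rays of Monge's problem \cite{EG}, which were
brought to the planar least gradient problem in \cite{GRS,DS}. Part
(iii) below says that the graph of $u$ is ruled by horizontal lines;
for $C^2$ solutions this goes back to \cite{CHMY}.

\begin{Lem}\label{rays}\
\begin{enumerate}
\item A ray starts at every point of $\Omega$.
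\item If $I\subset\Omega$ is compact and $P\subset\Omega$ is open and
convex, then
\[ \int_{\partial P\cap U(I)}\omega\le2\,|P\cap U(I)| . \]
\item $\omega$ vanishes along every ray.
\end{enumerate}
\end{Lem}

\begin{proof}
The components of $\omega$ are those of $G(u)=|G(u)|J\nabla\psi$, and
$d\omega=2\,dx\wedge dy$. Stokes' formula, which extends to Lipschitz
$u$ by mollification, therefore gives
\begin{equation}\label{stokes}
\int_{\partial P}\zeta\,\omega
=\int_P\big(2\zeta+|G(u)|\,\nabla\psi\cdot\nabla\zeta\big)
\end{equation}
for Lipschitz $\zeta$. The function
$\rho(\xi)=\min_{\eta\in I}\big(\psi(\xi)-\psi(\eta)+|\xi-\eta|\big)$ is
nonnegative, and its zero set is $U(I)$. Since $\rho-\psi$ is
$1$-Lipschitz and $|\nabla\psi|=1$ where $G(u)\ne0$, we have
$|G(u)|\,\nabla\psi\cdot\nabla\rho\ge0$ a.e.

For (i), take $I=\partial\Omega$, $P=\Omega$ and $\zeta=\rho$ in
\eqref{stokes}. This gives $\int\rho\le0$, so $\rho\equiv0$. For (ii),
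take $\zeta=e^{-k\rho}$ and let $k\ra\infty$. For (iii), let $I$ be a
compact segment in the relative interior of a ray. Then $U(I)$ lies in
the line of that ray. Applying (ii) to a triangle with base $I$ on
either side of the line gives $\pm\int_I\omega\le0$.
\end{proof}

By (i), $\psi(\xi)=\max_{\eta\in\partial\Omega}(\psi(\eta)-|\xi-\eta|)$.
Hence $\psi$ is locally semiconvex, and the unit direction of any ray
through $\xi\in\Omega$ is a subgradient at $\xi$. Call a point of
$\Omega$ {\em regular} if $u$ is differentiable there, $\psi$ is twice
differentiable there, and $G(u)=|G(u)|J\nabla\psi$ there. Almost every
point is regular.

Fix a regular point, and let $D$ be the value of $|G(u)|$ at it. After
applying the same symmetries to $u$ and to all the $u_n$, we may assume
that the point is the origin and that
\[ u(0)=0,\qquad\nabla u(0)=(0,D),\qquad\nabla\psi(0)=(1,0). \]
Let $(b,0)\in\partial\Omega$ with $b>0$, and put
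\[ \kappa=\psi_{yy}(0),\qquad q(x)=2x+\kappa x^2 . \]
Any ray through $(0,t)$ has slope $\kappa t+o(t)$, and along it
$0=\omega=du-t\,dx$. So as $t\ra0$ we have, uniformly on such rays,
\begin{equation}\label{near}
y=t\,(1+\kappa x+o(1)),\qquad u=t\,(D+x+o(1)).
\end{equation}
These rays end near $(b,0)$. The next lemma shows that some of them
start far enough to the left.

\begin{Lem}\label{cross}
Let $\Omega'\subset\Omega$ be open and convex, with $0\in\Omega'$ and
$(a,0)\in\partial\Omega'$, $a<0$. Suppose that $q>-D$ on $[a,0]$. Then
$1+\kappa x>0$ on $[a,b]$, and for arbitrarily small $t$ of each sign
some ray through $(0,t)$ starts on $\partial\Omega'$.
\end{Lem}

\begin{proof}
Let $I_h$ be the segment from $(0,h)$ to $(0,2h)$, with $h$ small, and
let $U_h=U(I_h)$. Every point of $U_h$ is the start of a ray meeting
$I_h$, so it has $x\le0$ and satisfies \eqref{near}. Let $a_h$ be the
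least value of $x$ on $U_h\cap\overline{\Omega'}$. Choose a sequence
$h\ra0$ of the desired sign along which $a_h\ra a'\in[a,0]$.

For $a'<x<b$, \eqref{near} gives first $u(x,0)=0$ and then
$|D+x|\le L|1+\kappa x|$, where $L$ is the Lipschitz constant of $u$.
A zero of $1+\kappa x$ in $[a',b]$ would thus satisfy $x=-D<0$ and
$q(x)=x+x(1+\kappa x)=-D$, contrary to the hypothesis. So
$1+\kappa x>0$ on $[a',b]$.

Suppose that $U_h\subset\Omega'$ for infinitely many $h$ in the
sequence, and let $P=\Omega'\cap\{x<0\}$. Then
$\partial P\cap U_h=I_h$, oriented upwards. By lemma \ref{rays}(ii) and
\eqref{near},
\[ D|h|+o(h)=\int_{I_h}\omega\le2|U_h|
\le2|h|\int_{a'}^0(1+\kappa x)\,dx+o(h)=-q(a')|h|+o(h). \]
This contradicts $q(a')>-D$. So eventually some ray meeting $I_h$ starts
outside $\Omega'$, and we shorten it to start on $\partial\Omega'$.
These starting points tend to $(a,0)$, whence $a'=a$.
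\end{proof}

\subsection{Comparison surfaces}
For $d\in\R$, define on $\{1+\kappa x>0\}$
\[ w_d=\frac y\kappa+\frac{\kappa d-1}{\kappa^2}
\arctan\frac{\kappa y}{1+\kappa x}\quad(\kappa\ne0),\qquad
w_d=(d+x)\,y\quad(\kappa=0). \]
Up to symmetries, these are the helicoids and the saddle $z=xy$ among
the examples of \cite{Pauls}. If $\kappa\ne0$, then $G(w_d)$ has the
form $g(|\xi-\xi_0|)\,J(\xi-\xi_0)$ with $\xi_0=(-1/\kappa,0)$. If
$\kappa=0$, it has the form $(0,g(x))$. In each case $\nu_\lambda(w_d)$
has the same form and so is divergence free. Thus $H_\lambda(w_d)=0$
{\em for every} $\lambda$. On the $x$-axis,
\begin{equation}\label{hel}
w_d=0,\qquad\partial_yw_d=\frac{d+x}{1+\kappa x},\qquad
G(w_d)=\Big(0,\ \frac{d+q(x)}{1+\kappa x}\Big).
\end{equation}

We compare two solutions by a version of Rad\'o's lemma \cite{Rado}
which also keeps track of their conjugate functions. For conjugate
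functions in $H$, see \cite{Lee}.

\begin{Lem}\label{rado}
Let $R$ be a bounded convex domain containing $0$, and let
$w,\tilde w\in C^{2,\alpha}(\overline R)$ be distinct solutions of
$H_\lambda=0$ with the same value and gradient at $0$. Define $\chi$ by
\[ \nabla\chi=-J\big(\nu_\lambda(w)-\nu_\lambda(\tilde w)\big),\qquad\chi(0)=0. \]
Then $v=w-\tilde w$ has at least four zeros on $\partial R$, and
$\chi>0$ at two or more of them.
\end{Lem}

\begin{proof}
We have $\nabla\chi=-JA\nabla v$, where $A$ is the mean of the Hessian
of $\sqrt{\lambda^{-2}+|\cdot|^2}$ over the segment from $G(\tilde w)$
to $G(w)$. The matrix $A$ is continuous, symmetric and positive
definite. The map $f=\chi+iv$ is nonconstant, and it is real analytic in
$R$ by theorem \ref{analytic}.

Given $\xi_0\in R$, let $\chi_k+iv_k$ be the first nonzero homogeneous
term in the Taylor series of $f-f(\xi_0)$ at $\xi_0$, of degree
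$k\ge1$. Then $\nabla\chi_k=-JA(\xi_0)\nabla v_k$. Put
$S=A(\xi_0)^{1/2}$. Since $SJS=(\det S)J$, the function
$(\chi_k/\det S+iv_k)\circ S$ satisfies the Cauchy--Riemann equations,
so it is a nonzero multiple of $(x+iy)^k$. Hence $\xi_0$ is an isolated
solution of $f=f(\xi_0)$, of local degree $k\ge1$. At the origin, $f=0$
and $k\ge2$.

If $f(\partial R)$ contains a real interval $(0,s_0)$, we are done.
Otherwise take a small $s>0$ outside $f(\partial R)$. The solutions of
$f=s$ near the origin have total degree at least two, and all others
have positive degree. So the loop $f|_{\partial R}$ winds at least
twice around $s$. It therefore meets each of the real half-lines
$(-\infty,s)$ and $(s,\infty)$ at least twice.
\end{proof}

\subsection{The lower bound}
\begin{Pro}\label{lower}
$\liminf_n|G(u_n)|\ge|G(u)|$ almost everywhere.
\end{Pro}

\begin{proof}
By \eqref{dir}, it suffices to consider a regular point, normalized as
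above, with $D>0$ and $\nu_n(0)\ra(0,1)$. Suppose that
$d_n=|G(u_n)(0)|\ra d<D$ along a subsequence. The vector
$\nabla u_n(0)=G(u_n)(0)$ has the direction of $\nu_n(0)$. So there are
rotations $O_n$, tending to the identity, for which the solution
\[ \tilde w_n=u_n(0)+w_{d_n}\circ O_n \]
has the same value and gradient at $0$ as $u_n$. Moreover
$\tilde w_n\ra w_d$ in $C^1$ on compact subsets of $\{1+\kappa x>0\}$.
Let $v_n=u_n-\tilde w_n$ and $\chi_n$ be as in lemma \ref{rado}, with
$\lambda=\lambda_n$. We construct a domain $R$ on which the conclusion
of that lemma fails. There are two cases.

\smallskip
\noindent{\em Case A: $q(x)\ge-d$ whenever $x<0$ and $(x,0)\in\Omega$.}
Put $\Omega'=\Omega$, and let $(a,0)\in\partial\Omega$ with $a<0$.

\noindent{\em Case B: otherwise.} Choose $a<0$ with $(a,0)\in\Omega$,
$q(a)<-d$ and $q>-D$ on $[a,0]$. Put $\Omega'=\Omega\cap\{x>a\}$.
\smallskip

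In both cases lemma \ref{cross} applies. Take two of the rays that it
provides, one with $t>0$ and one with $t<0$, and let $R$ be the part of
$\Omega'$ between them. As both values of $t$ tend to zero, $\overline R$
shrinks to $[a,b]\times\{0\}$. Its boundary consists of the two rays and
two short ends. We examine these in turn, first taking $R$ thin and
then $n$ large.

{\em The rays.} By \eqref{near} and \eqref{hel}, on these rays
\begin{equation}\label{gap}
u-w_d=t\,(D-d+o(1))\ne0 .
\end{equation}
Since $v_n\ra u-w_d$ uniformly, $v_n$ has no zero on them.

{\em An end on $\partial\Omega$.} Let $(c,0)$ be its point on the axis,
so that $c=a$ or $c=b$. By convexity the axis crosses $\partial\Omega$
transversally, so $y$ is a parameter on $\partial\Omega$ near $(c,0)$,
and $\phi-w_d$ is a $C^1$ function of $y$ there. Evaluating
\eqref{near} and \eqref{gap} at the endpoints of the rays, as $t\ra0$,
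shows that its derivative at $y=0$ is $(D-d)/(1+\kappa c)>0$. Hence
$v_n=\phi-\tilde w_n$ is strictly increasing along this end, and has at
most one zero on it.

{\em The left end in case B.} The primitives of $-J\nu_n$ that vanish
at $0$ are $1$-Lipschitz, so they converge uniformly to $\psi-\psi(0)$.
Also $(a,0)\preceq0$, because $\preceq$ is closed. By \eqref{hel} and
dominated convergence,
\[ \chi_n(a,0)\ \ra\ a+\int_a^0\sgn\big(d+q(x)\big)\,dx . \]
The limit is negative since $q(a)<-d$, and it does not depend on $R$.
As $|\nabla\chi_n|\le2$, we get $\chi_n<0$ on this whole end.

Thus in case A, $v_n$ has at most two zeros on $\partial R$. In case B
it has at most one zero on $\partial R$ at which $\chi_n>0$. Both
contradict lemma \ref{rado}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (iii)]
By proposition \ref{lower} and dominated convergence,
$\int(|G(u)|-|G(u_n)|)^+\ra0$. Since $E(u_n)\ra E(u)$, it follows that
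$|G(u_n)|\ra|G(u)|$ in $L^1$. With \eqref{dir}, this shows that
$\nabla u_n-\nabla u=G(u_n)-G(u)$ tends to zero in measure. It is
bounded by $2K$, so it tends to zero in $L^p$ for every $p<\infty$.
\end{proof}

\section{Consequences and a question}\label{cons}

\subsection{The characteristic set}
The next proposition shows that the field $\nu$ of definition
\ref{weak} equals $G(u)/|G(u)|$ almost everywhere.

\begin{Pro}
The function $u$ constructed above has $G(u)\ne0$ a.e.
\end{Pro}

\begin{proof}
This is clear for affine data, so we may use the rays. Suppose that the
origin is a regular point, normalized as before, with $D=0$. Let
$(x,0)$ be regular, with $0<x<b$. By \eqref{near},
$u_y(x,0)(1+\kappa x)=x$, and $1+\kappa x\ge0$ because rays do not
cross. So $u_y(x,0)+x>0$. Hence a ray contains at most one regular
characteristic point.

Let $C$ be a compact set of regular characteristic points. By
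semiconvexity, for small $s>0$ the map $\xi\mapsto\xi+s\nabla\psi(\xi)$
is continuous on $C$ and has a $2$-Lipschitz inverse. So its image
$C_s\subset\Omega$ has $|C_s|\ge|C|/4$. The sets $C_s$ are pairwise
disjoint, since a common point would place two points of $C$ on one
ray. Therefore $|C|=0$.
\end{proof}

\subsection{Convergence of the whole family}
Our proof extracts its subsequence from an arbitrary sequence
$\lambda\ra\infty$. By \cite[theorem B]{CHY}, two $W^{1,2}$ minimizers
of $E$ with the same boundary values coincide. Hence the whole family
$u_\lambda$ converges to $u$ in $W^{1,p}(\Omega)$ for every $p<\infty$.

\subsection{A further question}
The proof of proposition \ref{lower} works at one point at a time and
gives no estimate.

\begin{Qu}
Under the hypotheses of theorem \ref{main}, is
$\|\nabla u_\lambda-\nabla u\|_{L^1}=O(\lambda^{-\beta})$ for some
$\beta>0$?
\end{Qu}

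\end{document}
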